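\documentclass{amsart}

\usepackage[a4paper,hmargin=2.9cm,vmargin=4cm]{geometry}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ptl}{\partial}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\mm}{\mathbb{M}}
\newcommand{\la}{\lambda}
\newcommand{\h}{\mathcal{H}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\gf}{\mathcal{G}}
\newcommand{\qq}{\mathcal{Q}}
\newcommand{\ii}{\mathcal{I}}
\newcommand{\escpr}[1]{\langle#1\rangle}
\newcommand{\Sg}{\Sigma}
\newcommand{\sg}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\varphi}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\mnh}{|N_h|}
\newcommand{\nuh}{\nu_h}
\newcommand{\hz}{\widehat{Z}}
\newcommand{\hu}{\widehat{U}}
\newcommand{\hv}{\widehat{\varphi}}
\DeclareMathOperator{\divv}{div}
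\DeclareMathOperator{\Arg}{Arg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Rigidity and classification of stable cmc surfaces]
{Rigidity and classification of complete stable cmc surfaces \\ with empty singular set in contact sub-Riemannian $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a complete constant mean curvature surface of class $C^1$ with empty singular set in a contact sub-Riemannian $3$-manifold is stable under a volume constraint if and only if an explicit one-dimensional inequality holds along each characteristic curve. Let $H$ be the mean curvature and $\kk$ the Webster scalar curvature corrected by a torsion term. We deduce that, if $H^2+\kk\geq 0$ on the surface, then it is stable exactly when it is vertical and $H^2+\kk$ vanishes on it. The ambient manifold need be neither homogeneous nor Sasakian. In the sub-Riemannian hyperbolic $3$-space we settle the remaining case $H^2<1$ by parameterizing all the complete stable surfaces with empty singular set by continuous curves in a triangle. Finally, we prove that the minimal ones are properly embedded area-minimizing planes, whereas stable embedded annuli exist whenever $0<H^2<1$.
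\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A surface of constant mean curvature (a CMC surface) in a Riemannian $3$-manifold is stable under a volume constraint when no compactly supported deformation that preserves volume decreases the area at second order. For complete surfaces, the strength of this condition depends on the ambient curvature. Non-negative curvature leads to rigidity, and no symmetry is needed for this: Fischer-Colbrie and Schoen \cite{fcs} proved that a complete two-sided minimal surface which is stable without constraint in a $3$-manifold of non-negative Ricci curvature is totally geodesic. In negative curvature there is a threshold. Da Silveira \cite{silveira} showed that, in hyperbolic space, the horospheres are the only complete non-compact stable surfaces with mean curvature $H^2\geq 1$, and that non-umbilic examples appear below this value.

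In this paper we study both regimes in \emph{contact sub-Riemannian $3$-manifolds}. A surface $\Sg$ in such a manifold has a \emph{singular set} $\Sg_0$, where it is tangent to the contact plane. The rest of $\Sg$ is foliated by the \emph{characteristic curves}, whose unit tangent field $Z$ lies in the contact plane. The surface is \emph{vertical} if it is everywhere tangent to the Reeb vector field $T$. The model spaces are the simply connected Sasakian manifolds $\mm(\kappa)$ of constant Webster scalar curvature $\kappa$, namely the Heisenberg group $\mm(0)$, the sphere $\mm(1)$ and the hyperbolic $3$-space $\mm(-1)$.

Let us review what is known about complete stable surfaces with $\Sg_0=\emptyset$. In $\mm(0)$, a minimal one which is stable without constraint is a vertical plane. After the case of intrinsic graphs \cite{bscv}, this was obtained for $C^2$ surfaces in \cite{dgnp} and \cite{hrr}, and for $C^1$ surfaces by Galli and Ritor\'e \cite{gr1}. There are also versions for Lipschitz surfaces and Sobolev intrinsic graphs \cite{nsc}, \cite{gior}, \cite{nsv}. The volume constraint was introduced in this problem by Rosales \cite[Thm.~6.7]{rosales}. He proved that a complete $C^2$ surface in $\mm(\kappa)$ with $\Sg_0=\emptyset$ which is stable under a volume constraint satisfies $H^2+\kappa\leq 0$, and that it is vertical in case of equality. Galli \cite{galli} found an analogous necessary condition for $C^2$ minimal surfaces in the presence of torsion. He assumes that the relevant curvature is constant along the characteristic curves, that a further identity between curvature and torsion holds, and that these curves are either all closed or all non-closed. Surfaces with singular points are treated in \cite{hrr}, \cite{hr1} and \cite{hr3}.

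The classification in $\mm(-1)$ for $H^2<1$ was left open in \cite{rosales}. Hurtado and Rosales \cite{hr2} later gave sufficient conditions for stability, and used them to find non-vertical examples among the surfaces containing a vertical line. To our knowledge, no classification has been obtained in this range.

Here we remove the restrictions on the ambient manifold from the rigidity theorems of \cite{rosales} and \cite{galli}, and we solve the classification problem in $\mm(-1)$. For a unit horizontal vector $e$ we set
\[
\kk(e):=K+\tfrac14\,(L_Tg)(e,Je),
\]
where $K$ is the Webster scalar curvature, $J$ is the rotation by a right angle in the contact plane, and $L_Tg$ is the Lie derivative of the metric. In a Sasakian manifold $\kk=K$. In Theorem~\ref{th:main} we obtain the following statement.
\begin{quotation}
\emph{Let $\Sg$ be a complete oriented CMC surface of class $C^1$ with empty singular set, immersed in any contact sub-Riemannian $3$-manifold. Suppose that $H^2+\kk(Z)\geq 0$ on $\Sg$. Then $\Sg$ is stable under a volume constraint if and only if it is vertical and $H^2+\kk(Z)=0$ on $\Sg$.}
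\end{quotation}
In fact, the curvature hypothesis is only needed in an integral sense along each characteristic curve. We also get a sharp bound of Bonnet--Myers type for the length of these curves, see Theorem~\ref{th:curve}.

In the hyperbolic model, Theorems~\ref{th:class} and \ref{th:minimal} give this description.
\begin{quotation}
\emph{For $H^2<1$, every continuous curve in the triangle $\{a,b,c\geq 0,\ a+b+c=1\}$ determines a complete $C^1$ surface in $\mm(-1)$ with empty singular set and mean curvature $H$ which is stable under a volume constraint. Up to congruence and coverings, there are no other connected ones. For $H=0$ all of them are properly embedded area-minimizing planes.}
\end{quotation}
In these terms the vertical surfaces correspond to $a=b=0$, and the explicit criteria of \cite{hr2} apply only when $c\geq 2\sqrt{ab}$. As applications, we find the exact pitch at which the minimal helicoids become stable, and we construct stable embedded annuli for every $H$ with $0<H^2<1$.

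All these results come from a single criterion. Let $N$ be the Riemannian unit normal, $N_h$ its horizontal part, and $u:=\escpr{N,T}/\mnh$. In Theorem~\ref{th:criterion} we show that a complete CMC surface with $\Sg_0=\emptyset$ is stable under a volume constraint if and only if
\begin{equation}
\label{eq:intro}
\int\Big\{\big(H^2+\kk(Z)\big)\,\psi^2+\frac34\,(\psi'-u\psi)^2\Big\}\,ds\leq\int(\psi')^2\,ds
\end{equation}
along every characteristic curve, for all $\psi\in C^1_0(\rr)$. The shape of the surface enters in \eqref{eq:intro} only through a square with the favourable sign. This is why we do not have to integrate the Jacobi equation, which is the step requiring constant curvature in \cite{rosales} and \cite{galli}. The criterion also shows that the volume constraint makes no difference for these surfaces.

Several of our tools are borrowed. We compute the second variation by means of a Poincar\'e--Cartan form, in the spirit of \cite{bgg}, \cite{hp} and \cite{chmy}. The regularity of the characteristic curves of a $C^1$ surface is due to Cheng, Hwang and Yang \cite{chy} and to Galli and Ritor\'e \cite{gr2}. Localizing the second variation at one characteristic line goes back to \cite{bscv} for graphs in $\mm(0)$. To deal with closed or recurrent curves we push test functions forward, as is done in the spectral theory of coverings \cite{bmp}. Calibrations have been used in $\mm(0)$ in \cite{bscv} and \cite{rr}, and Young \cite{young} characterized some area-minimizing ruled surfaces there by a monotonicity property. We point out that we do not go below $C^1$ regularity, so the theorems in \cite{nsc}, \cite{gior} and \cite{nsv} on minimal surfaces in $\mm(0)$ are not contained in ours.

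There are five further sections. Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:curves} deals with horizontal curves of constant curvature. In Section~\ref{sec:first} we describe stationary surfaces of class $C^1$. The second variation formula and inequality \eqref{eq:intro} are established in Section~\ref{sec:second}. The rigidity and classification theorems are proved in Section~\ref{sec:main}.

\section{Preliminaries}
\label{sec:prelim}

Our normalizations of the contact form, the area and the curvatures agree with those of \cite{rosales}. However, we write exterior products and derivatives without the factor $1/2$, so that $d\alpha(U,V)=U(\alpha(V))-V(\alpha(U))-\alpha([U,V])$.

\subsection{Contact sub-Riemannian $3$-manifolds}
Throughout the paper $M$ is a smooth $3$-manifold with an oriented contact distribution $\h$ and a smooth metric on $\h$. Vectors in $\h$ are called \emph{horizontal}, and $J$ is the positive rotation by a right angle in $\h$. The contact form $\eta$ is normalized by $d\eta(e,Je)=2$ for any unit $e\in\h$, and $T$ is its Reeb vector field. We extend the metric to a Riemannian metric $g=\escpr{\cdot\,,\cdot}$ by declaring $T$ to be a unit normal to $\h$. The volume form is $dM=\frac12\,\eta\wedge d\eta$.

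Let $\Pi:\uu\to M$ be the circle bundle of unit horizontal vectors. It carries the pull-back of $\eta$ and the $1$-forms given at $e\in\uu$ by $\om_1=\escpr{d\Pi(\cdot),e}$ and $\om_2=\escpr{d\Pi(\cdot),Je}$. Note that $dM$ pulls back to $\om_1\wedge\om_2\wedge\eta$. Let $\theta$ be the connection form of the Tanaka--Webster connection $\nabla$, whose value on the velocity of a curve $e(s)$ in $\uu$ is $\escpr{\nabla e/ds,Je}$. Then $\{\om_1,\om_2,\eta,\theta\}$ is a coframe on $\uu$. The structure equations, see \cite{webster} and \cite[Appendix]{chmy}, read
\begin{equation}
\label{eq:structure}
\begin{aligned}
d\eta&=2\,\om_1\wedge\om_2,\\
d\om_1&=\theta\wedge\om_2+\eta\wedge(\tau_1\om_1+\tau_2\om_2),\\
d\om_2&=-\theta\wedge\om_1+\eta\wedge(\tau_2\om_1-\tau_1\om_2),\\
d\theta&=-4K\,\om_1\wedge\om_2+\eta\wedge(\rho_1\om_1+\rho_2\om_2).
\end{aligned}
\end{equation}
Here $\tau_i$ and $\rho_i$ are smooth functions on $\uu$, and $K$ is the \emph{Webster scalar curvature}. The torsion coefficients satisfy $2\tau_1(e)=(L_Tg)(e,e)$ and $2\tau_2(e)=(L_Tg)(e,Je)$. Thus the function $\kk:\uu\to\rr$ of the Introduction is
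\[
\kk=K+\tau_2/2.
\]
The manifold is \emph{Sasakian} if $L_Tg=0$. In that case $\tau_i=0$, and differentiating the second and third equations in \eqref{eq:structure} gives $\rho_i=0$.

\subsection{The sub-Riemannian hyperbolic $3$-space}
\label{subsec:hyp}
Let $\mathbb{D}$ be the unit disk, with coordinate $z=x+iy$ and the metric $|dz|^2/(1-|z|^2)^2$ of curvature $-4$. The space $\mm(-1)$ is $\mathbb{D}\times\rr$ with
\[
\eta=dt+\frac{x\,dy-y\,dx}{1-|z|^2},
\]
and with the metric on $\h$ lifted by the projection $\pi(z,t)=z$. We describe $e\in\uu$ by its base point and the Euclidean angle $\vartheta$ of $d\pi(e)$. Then
\begin{equation}
\label{eq:coframe}
\om_1+i\om_2=\frac{e^{-i\vartheta}\,dz}{1-|z|^2},\qquad
\theta=d\vartheta+2\,\frac{x\,dy-y\,dx}{1-|z|^2}.
\end{equation}
This is a complete Sasakian manifold with $K=-1$. The isometries that preserve the orientation of $\h$ leave the coframe invariant. They act transitively on $\uu$, since they are transitive on $\mm(-1)$ and include the rotations about the $t$-axis \cite[Sect.~2.2]{rosales}.

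\subsection{Horizontal geometry of surfaces}
By a \emph{surface} we mean an oriented $C^1$ surface $\Sg$ without boundary immersed in $M$. It is \emph{complete} if the distance induced by $g$ is complete. Let $N$ be its unit normal and $N_h:=N-\escpr{N,T}T$. The \emph{area element} is $dA:=\mnh\,d\Sg$, where $d\Sg$ is the Riemannian one, and the \emph{singular set} is $\Sg_0:=\{N_h=0\}$. On $\Sg-\Sg_0$ we define
\[
\nuh:=\frac{N_h}{\mnh},\qquad Z:=J\nuh,\qquad u:=\frac{\escpr{N,T}}{\mnh}.
\]
The \emph{characteristic curves} are the integral curves of $Z$. They are defined on open intervals and need not be injective. The surface is \emph{vertical} if $\escpr{N,T}=0$ everywhere.

We write $\hz:\Sg-\Sg_0\to\uu$ for the field $Z$ regarded as a lift of the immersion, and we use it to pull back forms without changing their names. This makes sense for $\om_1$, $\om_2$ and $\eta$ even if $\hz$ is merely continuous. The vectors $Z$ and $T+uJZ$ form a positive orthogonal basis of the tangent plane, and the second one has length $\mnh^{-1}$. Hence, on $\Sg-\Sg_0$,
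\begin{equation}
\label{eq:onsigma}
\om_2=u\,\eta,\qquad dA=\om_1\wedge\eta,\qquad \alpha\wedge\eta=\alpha(Z)\,dA\quad\text{for any $1$-form }\alpha.
\end{equation}
For any other lift $e:\Sg\to\uu$, the forms $\om_1\wedge\eta$ and $\om_2\wedge\eta$ pull back to $-\escpr{N,Je}\,d\Sg$ and $\escpr{N,e}\,d\Sg$. So the area element can be computed from an arbitrary lift as
\begin{equation}
\label{eq:arealift}
dA=\big((\om_1\wedge\eta)^2+(\om_2\wedge\eta)^2\big)^{1/2}.
\end{equation}

\section{Curves of constant curvature and Jacobi fields}
\label{sec:curves}

Fix $\la\in\rr$ and let $\sg:=\theta+2\la\,\om_1$. We denote by $G$ the vector field on $\uu$ such that
\[
\om_1(G)=1,\qquad \om_2(G)=\eta(G)=\sg(G)=0,
\]
and by $\gf_s$ its local flow. The orbits of $G$ are the velocities $\dot\ga$ of the unit speed horizontal curves with $\nabla_{\dot\ga}\dot\ga+2\la J\dot\ga=0$. We call these \emph{curves of curvature $\la$}. In a Sasakian manifold they are the Carnot--Carath\'eodory geodesics of curvature $\la$. In $\mm(-1)$ they are the horizontal lifts of the curves in $\mathbb{D}$ with geodesic curvature $2\la$ with respect to the normal $-d\pi(J\dot\ga)$, see \cite[Lem.~3.1]{rosales}.

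The following lemma is a first order form of the Jacobi equation of \cite[Lem.~3.3]{rosales} and \cite[Sect.~4]{galli}.

\begin{lemma}
\label{lem:jacobi}
Let $\mu:=4(\la^2+K)$ and $\rho:=\rho_1+2\la\tau_1$. Then
\begin{equation}
\label{eq:contr}
\begin{aligned}
\iota_G\,d\eta&=2\om_2, &\qquad \iota_G\,d\om_2&=\sg-\tau_2\,\eta,\\
\iota_G\,d\sg&=-\mu\,\om_2-\rho\,\eta, &\qquad \iota_G\,d\om_1&=-2\la\,\om_2-\tau_1\,\eta.
\end{aligned}
\end{equation}
A vector field $V(s)$ along an orbit of $G$ satisfies $V(s)=d\gf_s(V(0))$ if and only if
\begin{equation}
\label{eq:jacobi}
\alpha(V)'=(\iota_G\,d\alpha)(V)\qquad\text{for }\alpha=\eta,\ \om_2,\ \sg,\ \om_1.
\end{equation}
If $M$ is Sasakian, then $f:=\eta(V)$ solves $f'''+\mu f'=0$ for any such field.
\end{lemma}

\begin{proof}
We get \eqref{eq:contr} by inserting $G$ in \eqref{eq:structure} and using $\theta(G)=-2\la$. Each $\alpha(G)$ is constant, so $L_G\alpha=\iota_G\,d\alpha$. Hence the fields $d\gf_s(V(0))$ solve \eqref{eq:jacobi}, and the converse follows from uniqueness for this linear system. In the Sasakian case we have $f'=2\om_2(V)$, $f''=2\sg(V)$ and $f'''=-2\mu\,\om_2(V)$.
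\end{proof}

\section{Area-stationary surfaces of class $C^1$}
\label{sec:first}

In this section we set up the variational problem, and we show that its critical points have enough regularity for the computation of the second variation.

\subsection{Variations and mean curvature}
A \emph{variation} of a surface $\Sg$ is a family of maps $\var_r:\Sg\to M$, for $r$ near $0$, with these properties:
\begin{itemize}
\item[(i)] $\var_0$ is the given immersion, and $\var_r=\var_0$ outside a compact set $C\subset\Sg-\Sg_0$;
\item[(ii)] in local coordinates, $\var$, $\ptl_r\var$ and $\ptl_r^2\var$ are continuous, and so are their first derivatives in the variables of $\Sg$.
\end{itemize}
For small $r$ the map $\var_r$ is an immersion with no singular points in $C$. The area $A(r)$ of $\var_r|_C$ and the signed volume $V(r):=\int_{[0,r]\times C}\var^*dM$ are then $C^2$ functions. Both $A'(0)$ and $V'(0)$ are linear functionals of the velocity $U:=\ptl_r\var|_{r=0}$. In particular,
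\[
V'(0)=\int_\Sg v\,dA,\qquad\text{where }\ v:=\frac{\escpr{U,N}}{\mnh}.
\]
We call $v$ the \emph{speed} of the variation. The variation is \emph{volume preserving} if $V(r)=0$ for small $r$. The next lemma is standard, compare \cite[Lem.~2.2]{bdce}.

\begin{lemma}
\label{lem:vp}
Let $U$ be a $C^1$ vector field along $\Sg$ with compact support in $\Sg-\Sg_0$ and $\int_\Sg\escpr{U,N}\,d\Sg=0$. Then $U$ is the velocity of a volume-preserving variation.
\end{lemma}

\begin{proof}
Choose a $C^1$ field $W$ with compact support in $\Sg-\Sg_0$ and $\int_\Sg\escpr{W,N}\,d\Sg\neq 0$. Let $\phi_{r,\varrho}:=\exp(rU+\varrho W)$, where $\exp$ is the exponential map of $g$. The fluxes $V_1$ and $V_2$ of $\ptl_r\phi$ and $\ptl_\varrho\phi$ across $\phi_{r,\varrho}$ are smooth functions of $(r,\varrho)$, with $V_1(0,0)=0\neq V_2(0,0)$. Let $\varrho(r)$ solve $\varrho'=-V_1/V_2$ with $\varrho(0)=0$. Then $\varrho'(0)=0$, and $\var_r:=\phi_{r,\varrho(r)}$ is the desired variation.
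\end{proof}

We say that $\Sg$ is a \emph{CMC surface} if $A'(0)=0$ for all volume-preserving variations. By Lemma~\ref{lem:vp} and linearity, this is equivalent to the existence of a constant $H$, the \emph{mean curvature}, such that $(A+2HV)'(0)=0$ for all variations. The surface is \emph{minimal} if $H=0$. From now on $\sg$, $G$, $\mu$ and $\rho$ are taken with $\la=H$.

\begin{lemma}
\label{lem:first}
Let $\Sg$ be a surface for which $\hz$ is $C^1$, and let $H\in\rr$. For any variation with speed $v$ we have
\[
(A+2HV)'(0)=\int_\Sg v\,\sg(Z)\,dA.
\]
\end{lemma}

\begin{proof}
For $p\in\Sg-\Sg_0$, let $\hv_r(p)\in\uu$ be the $\nabla$-parallel transport of $Z_p$ along the short $g$-geodesic from $\var_0(p)$ to $\var_r(p)$. This lift has the same regularity as $\var$. It equals $\hz$ when $r=0$, and also outside $C$. Put $\hu:=\ptl_r\hv$ and
\[
h_0:=\eta(\hu),\qquad h_1:=\om_2(\hu),\qquad h_2:=\sg(\hu).
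\]
Since $JZ=-\nuh$, we have $v=uh_0-h_1$ at $r=0$.

Write $\hv_r^*(\om_1\wedge\eta)=a_r\,dA$ and $\hv_r^*(\om_2\wedge\eta)=b_r\,dA$, so that $a_0=1$ and $b_0=0$. By \eqref{eq:arealift} we have $A(r)=\int_C(a_r^2+b_r^2)^{1/2}\,dA$. Therefore, if $B(r):=\int_Ca_r\,dA+2HV(r)$, then
\begin{equation}
\label{eq:ab}
(A+2HV)'(0)=B'(0),\qquad (A+2HV)''(0)=B''(0)+\int_\Sg\big(\ptl_rb_r|_{r=0}\big)^2\,dA.
\end{equation}
Equations \eqref{eq:structure} give $d(\om_1\wedge\eta)+2H\,\om_1\wedge\om_2\wedge\eta=\sg\wedge\om_2\wedge\eta$. By Stokes' theorem, which holds for $C^1$ maps, $B(r)-B(0)$ is the integral of $\hv^*(\sg\wedge\om_2\wedge\eta)$ over $[0,r]\times C$. Thus
\begin{equation}
\label{eq:bprime}
B'(r)=\int_\Sg h_2\,\hv_r^*(\om_2\wedge\eta)-h_1\,\hv_r^*(\sg\wedge\eta)+h_0\,\hv_r^*(\sg\wedge\om_2).
\end{equation}
By \eqref{eq:onsigma}, the integrand at $r=0$ equals $(uh_0-h_1)\,\sg(Z)\,dA$.
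\end{proof}

In particular, a $C^2$ surface has mean curvature $H$ if and only if $\nabla_ZZ=2H\nuh$ on $\Sg-\Sg_0$, in agreement with \cite{rosales}.

\subsection{The characteristic flow}
The first assertion of the next result is due to Galli and Ritor\'e \cite{gr2}. We include its proof because the second assertion uses the same coordinates. See \cite{chy} for graphs in the Heisenberg group.

\begin{proposition}
\label{prop:reg}
Let $\Sg$ be a CMC surface with mean curvature $H$. Then its characteristic curves are curves of curvature $H$. Moreover, $\hz$ is $C^1$, and $Z$ generates a $C^1$ local flow $\Phi_s$ on $\Sg-\Sg_0$ such that $\hz\circ\Phi_s=\gf_s\circ\hz$.
\end{proposition}

\begin{proof}
Take Darboux coordinates centered at a point of $\Sg-\Sg_0$, so that $\eta=dt-y\,dx$. The fields $X_1=\ptl_x+y\,\ptl_t$ and $X_2=\ptl_y$ span $\h$. The change $(x,y,t)\mapsto(y,-x,t-xy)$ preserves $\eta$ and interchanges them up to sign. So we may suppose that $X_2$ is transverse to $\Sg$, and then $\Sg$ is locally a $C^1$ graph $y=Y(x,t)$. Let
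\[
\xi:=Y_x+YY_t,\qquad L(x,y,t,\xi):=|X_1+\xi X_2|.
\]
The function $L$ is smooth and $L_{\xi\xi}>0$. After replacing $(x,y)$ with $(-x,-y)$ if necessary, we have $Z=(X_1+\xi X_2)/L$ and $dA=L\,dx\,dt$. For $\zeta\in C^1_0$, the variation by the graphs of $Y+r\zeta$ has $v\,dA=-\frac12\zeta\,dx\,dt$. Hence
\begin{equation}
\label{eq:weak}
(A+2HV)'(0)=\int\big\{L_\xi\,(\zeta_x+Y\zeta_t+Y_t\,\zeta)+(L_y-H)\,\zeta\big\}\,dx\,dt.
\end{equation}

The characteristic curves correspond to the solutions of $dt/dx=Y(x,t)$, so exactly one passes through each point. Let $t(x,\eps)$ be the solution with $t(0,\eps)=\eps$. Then $(x,\eps)$ are $C^1$ coordinates, and $j:=\ptl t/\ptl\eps>0$ satisfies $\ptl_xj=Y_t\,j$. In these coordinates the vanishing of \eqref{eq:weak} becomes
\[
\int\big\{L_\xi\,\ptl_x(j\zeta)+(L_y-H)\,j\zeta\big\}\,dx\,d\eps=0.
\]
Take $\zeta=\zeta_1(x)\,\zeta_2(\eps)$. The integrand is continuous and $\zeta_2$ is arbitrary, so the integral with respect to $x$ vanishes for each $\eps$. For fixed $\eps$, the product $j\zeta_1$ is an arbitrary $C_0^1$ function of $x$. By the du Bois-Reymond lemma, $L_\xi$ is $C^1$ along each characteristic curve, and
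\begin{equation}
\label{eq:ode}
\frac{dt}{dx}=y,\qquad\frac{dy}{dx}=\xi,\qquad\frac{d}{dx}\,L_\xi=L_y-H.
\end{equation}
As $L_{\xi\xi}>0$, this is a smooth first order system for $(t,y,\xi)$, and its solutions are smooth. Any solution is a characteristic curve of the smooth graph $\widetilde{Y}(x,t):=y(x)$. For that graph we can integrate by parts in \eqref{eq:weak} and compare with Lemma~\ref{lem:first}. This gives $\sg(Z)=2\,(dL_\xi/dx-L_y+H)$, which is zero along our curve. So the curve has curvature $H$.

Now let $y(x;t_0,y_0,\xi_0)$ be the $y$-component of the solution of \eqref{eq:ode} with initial data $(t_0,y_0,\xi_0)$ at $x=0$. We have $\ptl y/\ptl\xi_0=x+O(x^2)$. Fix a small $x_1\neq 0$ at which this derivative does not vanish for the curve $\eps=0$. In the identity
\[
y\big(x_1;\eps,Y(0,\eps),\xi(0,\eps)\big)=Y\big(x_1,t(x_1,\eps)\big),
\]
the right-hand side and $Y(0,\eps)$ are $C^1$ in $\eps$, and $\xi(0,\eps)$ is continuous. By the implicit function theorem $\xi(0,\eps)$ is $C^1$ near $\eps=0$. Smooth dependence on the initial data then shows that $\xi$ is a $C^1$ function of $(x,\eps)$. Hence $\hz$ is $C^1$.

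Finally, the flow $\Phi$ is continuous because integral curves are unique, and we have seen that $\hz\circ\Phi_s=\gf_s\circ\hz$. Since $\hz$ is a $C^1$ immersion, it follows that $\Phi$ is $C^1$.
\end{proof}

As $\sg(Z)=0$, there is a continuous function $m$ on $\Sg-\Sg_0$ such that
\begin{equation}
\label{eq:m}
\sg=m\,\eta.
\end{equation}
We denote by $C^1_Z$ the space of continuous functions $w$ on $\Sg-\Sg_0$ whose derivative $Z(w)$ along the flow exists and is continuous. Equations \eqref{eq:codazzi} below are a form of the Codazzi-like equation of \cite{chmy2}.

\begin{lemma}
\label{lem:codazzi}
On a CMC surface the functions $u$ and $m$ belong to $C^1_Z$, and
\begin{equation}
\label{eq:codazzi}
Z(u)=m-\tau_2-2u^2,\qquad Z(m)=-\mu u-\rho-2um.
\end{equation}
At any $p\in\Sg-\Sg_0$ we have $\Phi_s^*\eta=f_p(s)\,\eta$ and $\Phi_s^*dA=f_p(s)\,dA$, where
\begin{equation}
\label{eq:f}
f_p'(s)=2u(\Phi_s(p))\,f_p(s),\qquad f_p(0)=1.
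\end{equation}
Moreover, any $w\in C^1_Z$ with compact support satisfies
\begin{equation}
\label{eq:ibp}
\int_\Sg\big(Z(w)+2uw\big)\,dA=0.
\end{equation}
\end{lemma}

\begin{proof}
Take $X\in T_p\Sg$ with $\eta(X)=1$, and let $V(s):=d\gf_s(d\hz(X))=d\hz(d\Phi_s(X))$. The function $f_p:=\eta(V)$ never vanishes, because $d\Phi_s(X)$ is independent of $d\Phi_s(Z)=Z$. By \eqref{eq:onsigma} and \eqref{eq:m} we have $\om_2(V)=uf_p$ and $\sg(V)=mf_p$. So Lemma~\ref{lem:jacobi} yields
\[
f_p'=2uf_p,\qquad(uf_p)'=(m-\tau_2)\,f_p,\qquad(mf_p)'=-(\mu u+\rho)\,f_p.
\]
This proves \eqref{eq:codazzi} and \eqref{eq:f}. The formulas for $\Phi_s^*\eta$ and $\Phi_s^*dA$ follow by evaluating on $Z$ and $X$. To get \eqref{eq:ibp}, differentiate at $s=0$ the equality $\int_\Sg w(\Phi_s(p))\,f_p(s)\,dA(p)=\int_\Sg w\,dA$.
\end{proof}

\section{A second variation formula for cmc surfaces of class $C^1$. \\ Stable surfaces}
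\label{sec:second}

A CMC surface is \emph{stable under a volume constraint} if $A''(0)\geq 0$ for all volume-preserving variations. It is \emph{strongly stable} if $(A+2HV)''(0)\geq 0$ for all variations. The second condition clearly implies the first.

\begin{remark}
Our variations fix the singular set and are twice differentiable in the parameter, so that $A''(0)$ always exists. They are among those allowed in \cite{rosales}. Hence a surface which is stable under a volume constraint in the sense of that paper is also stable in our sense.
\end{remark}

\subsection{Second variation formula}
For smoother surfaces, versions of the next formula can be found in \cite{chmy}, \cite{rosales} and \cite{galli}. For $C^1$ minimal surfaces in the Heisenberg group it was obtained in \cite{gr1}.

\begin{theorem}
\label{th:second}
Let $\Sg$ be a CMC surface of class $C^1$ in a contact sub-Riemannian $3$-manifold. For any variation with speed $v$ we have $v\in C^1_Z$, and
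\begin{equation}
\label{eq:second}
(A+2HV)''(0)=\qq(v):=\int_\Sg\big\{Z(v)^2-q\,v^2\big\}\,dA,
\end{equation}
where $q:=4\,\big(Z(u)+u^2+H^2+\kk(Z)\big)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:reg} we may use the notation and the formulas in the proof of Lemma~\ref{lem:first}. At $r=0$ the functions $h_i$ are $C^1$ with compact support. So $v=uh_0-h_1$ and $w:=mh_0-h_2$ belong to $C^1_Z$.

For a form $\alpha$ on $\uu$, let $\dot\alpha:=\ptl_r(\hv_r^*\alpha)|_{r=0}$. If $\alpha$ is a $1$-form, then $\dot\alpha(Z)=Z(\alpha(\hu))-(\iota_G\,d\alpha)(\hu)$, since $d\hz(Z)=G$. This identity involves only first derivatives of $\hz$ and $\hu$. From \eqref{eq:contr} we obtain
\begin{align*}
p_0&:=\dot\eta(Z)=Z(h_0)-2h_1,\\
p_1&:=\dot\om_2(Z)=Z(h_1)-h_2+\tau_2h_0,\\
p_2&:=\dot\sg(Z)=Z(h_2)+\mu h_1+\rho h_0.
\end{align*}
Put $D:=Z(v)+2uv$. By substituting $h_1=uh_0-v$ and $h_2=mh_0-w$, and using \eqref{eq:codazzi}, we find
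\begin{equation}
\label{eq:pes}
p_1-up_0=w-D,\qquad p_2-mp_0=-Z(w)-(\mu+2m)\,v.
\end{equation}
On the other hand, \eqref{eq:onsigma} and \eqref{eq:m} show that the three $2$-forms in \eqref{eq:bprime} vanish at $r=0$, and that their derivatives there are
\[
(\om_2\wedge\eta)^{\textstyle\cdot}=(p_1-up_0)\,dA,\quad
(\sg\wedge\eta)^{\textstyle\cdot}=(p_2-mp_0)\,dA,\quad
(\sg\wedge\om_2)^{\textstyle\cdot}=(up_2-mp_1)\,dA.
\]
In particular $\ptl_rb_r|_{r=0}=w-D$. Differentiating \eqref{eq:bprime} and using \eqref{eq:pes}, we get
\begin{align*}
B''(0)&=\int_\Sg\big\{v\,(p_2-mp_0)-w\,(p_1-up_0)\big\}\,dA\\
&=\int_\Sg\big\{-v\,Z(w)-(\mu+2m)\,v^2+wD-w^2\big\}\,dA.
\end{align*}
Formula \eqref{eq:ibp} applied to $vw$ gives $-\int_\Sg v\,Z(w)\,dA=\int_\Sg wD\,dA$. According to \eqref{eq:ab} we must add $\int_\Sg(w-D)^2\,dA$ to $B''(0)$. All the terms containing $w$ then cancel, and
\[
(A+2HV)''(0)=\int_\Sg\big\{(Z(v)+2uv)^2-(\mu+2m)\,v^2\big\}\,dA.
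\]
By \eqref{eq:codazzi} we have $\mu+2m=4(H^2+\kk(Z))+2Z(u)+4u^2$. Formula \eqref{eq:ibp} applied to $2uv^2$ gives
\[
\int_\Sg4uv\,Z(v)\,dA=-\int_\Sg\big(2Z(u)+4u^2\big)\,v^2\,dA.
\]
These two equalities lead to \eqref{eq:second}.
\end{proof}

\subsection{The index form of a characteristic curve and a stability criterion}
Let $\ga:I\to\Sg-\Sg_0$ be a characteristic curve of a CMC surface. We regard $u$, $q$ and
\[
\Lambda:=H^2+\kk(\dot\ga)
\]
as functions on $I$. The \emph{index form of $\ga$} is the quadratic form
\begin{equation}
\label{eq:index}
\ii_\ga(\psi):=\int_I\Big\{(\psi')^2-\frac34\,(\psi'-u\psi)^2-\Lambda\,\psi^2\Big\}\,ds,\qquad\psi\in C_0^1(I).
\end{equation}

\begin{lemma}
\label{lem:forms}
Let $f$ be a positive solution of $f'=2uf$ on $I$. For $\psi\in C^1_0(I)$, set $v:=f^{-1/2}\psi$ and $w:=f^{1/2}\psi$. Then
\begin{equation}
\label{eq:forms}
4\,\ii_\ga(\psi)=\int_I\big\{(v')^2-q\,v^2\big\}\,f\,ds
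=\int_I\Big\{\frac{(w')^2}{f}-\frac{f''+4\Lambda f}{f^2}\,w^2\Big\}\,ds.
\end{equation}
\end{lemma}

\begin{proof}
Since $f''/f=2u'+4u^2$, the two integrands are
\[
(\psi'-u\psi)^2-4\,(u'+u^2+\Lambda)\,\psi^2\qquad\text{and}\qquad(\psi'+u\psi)^2-(2u'+4u^2+4\Lambda)\,\psi^2.
\]
We use that $\int u'\psi^2\,ds=-2\int u\psi\psi'\,ds$. Both integrals then become
\[
\int_I\big\{(\psi')^2+6u\psi\psi'-3u^2\psi^2-4\Lambda\psi^2\big\}\,ds,
\]
which equals $4\,\ii_\ga(\psi)$.
\end{proof}

The following criterion is the basis of everything in Section~\ref{sec:main}.

\begin{theorem}
\label{th:criterion}
Let $\Sg$ be a CMC surface of class $C^1$ in a contact sub-Riemannian $3$-manifold. Consider the statements:
\begin{itemize}
\item[(i)] $\Sg$ is strongly stable;
\item[(ii)] $\Sg$ is stable under a volume constraint;
\item[(iii)] $\ii_\ga\geq 0$ for every characteristic curve $\ga$ of $\Sg$.
\end{itemize}
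Then \emph{(i)} implies \emph{(ii)}, and \emph{(ii)} implies \emph{(iii)}. If $\Sg$ is complete and $\Sg_0=\emptyset$, then the three statements are equivalent.
\end{theorem}

\begin{proof}
The first implication is clear. Suppose that (iii) fails. We will construct two functions with disjoint supports on which $\qq$ is negative.

We may assume that $\ii_\ga(\psi)<0$, where $\psi$ is supported in $(0,\ell)$ and $[0,\ell]\subset I$. Take a $C^1$ arc $\alpha$ in $\Sg$ with $\alpha(0)=\ga(0)$ and $\eta(\dot\alpha)=1$. By Lemma~\ref{lem:codazzi}, the map $F(\eps,s):=\Phi_s(\alpha(\eps))$ is a $C^1$ local diffeomorphism on a neighborhood of $\{0\}\times[0,\ell]$. It pulls back the measure $dA$ to $f(\eps,s)\,d\eps\,ds$, where $f(\eps,s):=f_{\alpha(\eps)}(s)$. Let $\phi:=f(0,\cdot)^{-1/2}\psi$. By \eqref{eq:forms} and the continuity of $q$ and $f$,
\begin{equation}
\label{eq:negative}
\int_0^\ell\big\{\phi'(s)^2-q(F(\eps,s))\,\phi(s)^2\big\}\,f(\eps,s)\,ds<0
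\end{equation}
for all $\eps$ in an open interval $I'$ containing $0$.

By transversality, $\alpha(\eps)$ lies on the maximal extension of $\ga$ for at most countably many values of $\eps$. So there are $\eps_1,\eps_2\in I'$ such that the compact sets $F(\{\eps_i\}\times[0,\ell])$ are disjoint. Choose intervals $I_i\subset I'$ around $\eps_i$ so small that the sets $F(I_i\times[0,\ell])$ are still disjoint.

Fix $i$, and let $h(\eps,s):=\chi(\eps)\,\phi(s)$ with $0\neq\chi\in C_0^\infty(I_i)$. As $F$ need not be injective, we transfer $h$ to $\Sg$ by setting
\[
S(p):=\sum_{F(\eps,s)=p}h(\eps,s)^2,\qquad v_\delta:=(\delta^2+S)^{1/2}-\delta\quad(\delta>0).
\]
The support of $h$ is compact and $F$ is a local diffeomorphism. Hence, near any point of $\Sg$, the function $S$ is a finite sum $\sum_jh_j^2$, where the $h_j$ are the compositions of $h$ with local inverses of $F$. It follows that $v_\delta$ is $C^1$, with compact support in $F(I_i\times[0,\ell])$. By the Cauchy--Schwarz inequality,
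\[
Z(v_\delta)^2=\frac{\big(\sum_jh_j\,Z(h_j)\big)^2}{\delta^2+S}\leq\sum_jZ(h_j)^2.
\]
Moreover, $v_\delta^2\to S$ uniformly as $\delta\to 0$. The change of variables formula and \eqref{eq:negative} give
\[
\limsup_{\delta\to 0}\qq(v_\delta)\leq\iint\big\{(\ptl_sh)^2-(q\circ F)\,h^2\big\}\,f\,d\eps\,ds<0.
\]

In this way we get $v_1,v_2\in C^1_0(\Sg-\Sg_0)$ with disjoint supports and $\qq(v_i)<0$. Some non-trivial linear combination $v$ of them has $\int_\Sg v\,dA=0$, and it also satisfies $\qq(v)<0$. The field $v\,\nuh$ is $C^1$ by Proposition~\ref{prop:reg}. By Lemma~\ref{lem:vp} it is the velocity of a volume-preserving variation, whose speed is $v$. Theorem~\ref{th:second} then gives $A''(0)<0$, so (ii) fails.

Now suppose that $\Sg$ is complete, $\Sg_0=\emptyset$ and (iii) holds. The flow $\Phi_s$ is defined for all $s\in\rr$. Let $v\in C^1_Z$ have compact support, and take $\chi\in C_0^\infty(\rr)$ with $\int\chi^2\,ds=1$. For each $p\in\Sg$, we apply \eqref{eq:forms} to the function $s\mapsto\chi(s)\,v(\Phi_s(p))$ and obtain
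\[
\int_\rr\big\{(\chi'(s)\,v+\chi(s)\,Z(v))^2-\chi(s)^2\,q\,v^2\big\}(\Phi_s(p))\,f_p(s)\,ds\geq 0.
\]
The integrand is continuous with compact support in $(p,s)$. We integrate with respect to $dA(p)$, and use Fubini's theorem and $\Phi_s^*dA=f_p(s)\,dA$. Since $\int\chi\chi'\,ds=0$, the result is
\[
\qq(v)+\int_\rr(\chi')^2\,ds\,\int_\Sg v^2\,dA\geq 0.
\]
By rescaling $\chi$ we can make $\int(\chi')^2\,ds$ arbitrarily small. Hence $\qq(v)\geq 0$, and (i) follows from Theorem~\ref{th:second}.
\end{proof}

\section{Classification results for stable surfaces with empty singular set}
\label{sec:main}

We first apply Theorem~\ref{th:criterion} in arbitrary manifolds, and then in the hyperbolic model. We fix an even function $\chi\in C^\infty_0(\rr)$ which is non-increasing on $[0,\infty)$, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. The functions $\chi_n(s):=\chi(s/n)$ satisfy $\int(\chi_n')^2\,ds\to 0$.

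\subsection{Rigidity of stable surfaces and curvature}
In our first result the surface need not be complete, and it may have singular points.

\begin{theorem}
\label{th:curve}
Let $\Sg$ be a CMC surface of class $C^1$ in a contact sub-Riemannian $3$-manifold, and suppose that it is stable under a volume constraint. Let $\ga:I\to\Sg-\Sg_0$ be a characteristic curve, and $\Lambda=H^2+\kk(\dot\ga)$.
\begin{itemize}
\item[(i)] If $\Lambda\geq\Lambda_0$ for a constant $\Lambda_0>0$, then the length of $I$ is at most $\pi/\sqrt{\Lambda_0}$.
\item[(ii)] If $I=\rr$ and $\liminf_{R\to\infty}\int_{-R}^R\Lambda\,ds\geq 0$, then $\Lambda$ and $\escpr{N,T}$ vanish identically along $\ga$.
\end{itemize}
\end{theorem}

\begin{proof}
We know from Theorem~\ref{th:criterion} that $\ii_\ga\geq 0$. In case (i) this implies $\Lambda_0\int\psi^2\,ds\leq\int(\psi')^2\,ds$ for all $\psi\in C_0^1(I)$. The claim follows because the first Dirichlet eigenvalue of an interval of length $\ell$ is $\pi^2/\ell^2$.

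In case (ii), Fubini's theorem gives
\[
\int_\rr\Lambda\,\chi_n^2\,ds=\int_n^{2n}(-\chi_n^2)'(R)\,\Big(\int_{-R}^R\Lambda\,ds\Big)\,dR.
\]
The weight $(-\chi_n^2)'$ is non-negative with integral $1$, so $\liminf_n\int\Lambda\chi_n^2\,ds\geq 0$. Consider the identity
\[
\ii_\ga(\chi_n)+\frac34\int_\rr(\chi_n'-u\chi_n)^2\,ds=\int_\rr(\chi_n')^2\,ds-\int_\rr\Lambda\,\chi_n^2\,ds.
\]
The two terms on the left are non-negative, and the upper limit of the right-hand side is non-positive. So both terms tend to $0$. It follows that $u\chi_n\to 0$ in $L^2(\rr)$, and hence $u=0$ along $\ga$.

The bilinear form associated to $\ii_\ga$ is now $\ii_\ga(\psi,\zeta)=\int(\psi'\zeta'/4-\Lambda\psi\zeta)\,ds$. For $\zeta\in C_0^1(\rr)$ and large $n$, the Cauchy--Schwarz inequality for this non-negative form yields
\[
\Big(\int_\rr\Lambda\,\zeta\,ds\Big)^2=\ii_\ga(\chi_n,\zeta)^2\leq\ii_\ga(\chi_n)\,\ii_\ga(\zeta)\longrightarrow 0.
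\]
Therefore $\Lambda=0$.
\end{proof}

\begin{remark}
The bound in (i) is sharp. If $\Lambda_0=H^2+\kappa>0$, the Pansu sphere of mean curvature $H$ in $\mm(\kappa)$ consists of the curves of curvature $H$ and length $\pi/\sqrt{\Lambda_0}$ issuing from a point, see \cite{hr1}. The corresponding Jacobi fields have $f(0)=f'(0)=0$, so Lemma~\ref{lem:jacobi} shows that $f$ is proportional to $\sin^2(\sqrt{\Lambda_0}\,s)$. Thus $u=\sqrt{\Lambda_0}\cot(\sqrt{\Lambda_0}\,s)$ and $q=0$, and the regular part of the sphere is strongly stable.
\end{remark}

We can now prove the rigidity theorem.

\begin{theorem}
\label{th:main}
Let $\Sg$ be a complete oriented CMC surface of class $C^1$ with empty singular set, immersed in a contact sub-Riemannian $3$-manifold. Suppose that $H^2+\kk(Z)\geq 0$ on $\Sg$. Then $\Sg$ is stable under a volume constraint if and only if it is vertical and $H^2+\kk(Z)=0$ on $\Sg$.
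\end{theorem}

\begin{proof}
Through each point of $\Sg$ there is a characteristic curve defined on $\rr$. So the conditions are necessary by Theorem~\ref{th:curve} (ii). Conversely, they imply $q=0$, and then $\Sg$ is strongly stable by Theorem~\ref{th:second}.
\end{proof}

\begin{corollary}
\label{cor:sasakian}
Let $\Sg$ be a complete CMC surface of class $C^1$ with empty singular set in a Sasakian sub-Riemannian $3$-manifold. Suppose that $\Sg$ is stable under a volume constraint.
\begin{itemize}
\item[(i)] If $K\geq 0$ on $\Sg$, then $\Sg$ is minimal and vertical, and $K=0$ on $\Sg$. In particular, no such surface exists in a manifold with $K>0$.
\item[(ii)] If $K$ is a constant $\kappa$, then $H^2+\kappa\leq 0$, and equality implies that $\Sg$ is vertical.
\end{itemize}
\end{corollary}

Both statements are immediate from Theorem~\ref{th:main}, since $\kk=K$. For $C^2$ surfaces in $\mm(\kappa)$, statement (ii) is \cite[Thm.~6.7]{rosales}. Next we give an application with non-vanishing torsion.

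\begin{example}
The roto-translation group is $\rr^2\times\mathbb{S}^1$ with the orthonormal horizontal frame $X=\ptl_\alpha$, $JX=\cos\alpha\,\ptl_x+\sin\alpha\,\ptl_y$. Here $\eta=2\,(\sin\alpha\,dx-\cos\alpha\,dy)$. Along the section $X$ of $\uu$, equations \eqref{eq:structure} hold with $\theta=-\eta/4$, $\tau_1=0$, $\tau_2=1/4$ and $K=1/8$. Hence $\kk(e)=\escpr{e,X}^2/4\geq 0$. By Theorem~\ref{th:main}, a complete connected CMC surface of class $C^1$ with empty singular set is stable under a volume constraint if and only if it is tangent to $JX$ and $T$. These are the planes on which $\alpha$ is constant. The case of $C^2$ minimal surfaces without constraint was treated in \cite[Thm.~10.10]{galli}.
\end{example}

\subsection{Stable surfaces under a volume constraint in $\mm(-1)$}
When the curvature is constant, stability becomes a pointwise condition.

\begin{proposition}
\label{prop:pointwise}
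Let $\Sg$ be a complete CMC surface of class $C^1$ with empty singular set in a Sasakian sub-Riemannian $3$-manifold of constant Webster scalar curvature $\kappa$. Then $\Sg$ is stable under a volume constraint if and only if
\begin{equation}
\label{eq:pointwise}
Z(u)+2u^2+2\,(H^2+\kappa)\leq 0\quad\text{on }\Sg.
\end{equation}
If $4(H^2+\kappa)=-k^2$ with $k>0$, then any positive solution of $f'=2uf$ along a characteristic curve has the form
\begin{equation}
\label{eq:abc}
f(s)=a\,e^{ks}+b\,e^{-ks}+c,\qquad a,b\geq 0,
\end{equation}
and \eqref{eq:pointwise} holds along the curve if and only if $c\geq 0$.
\end{proposition}

\begin{proof}
Here $\Lambda=H^2+\kappa$, and the left-hand side of \eqref{eq:pointwise} equals $(f''+4\Lambda f)/(2f)$. So \eqref{eq:pointwise} implies stability, by the last expression in \eqref{eq:forms} and Theorem~\ref{th:criterion}. If $\Lambda\geq 0$, the converse follows from Theorem~\ref{th:main}.

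Suppose that $4\Lambda=-k^2<0$. By Lemma~\ref{lem:jacobi} and the proof of Lemma~\ref{lem:codazzi}, we have $f'''=k^2f'$. This gives \eqref{eq:abc}, where $a,b\geq 0$ because $f>0$ on $\rr$. Moreover, $f''+4\Lambda f=-k^2c$, which proves the last assertion. Assume that $c<0$ for some characteristic curve $\ga$. The positivity of $f$ then forces $a,b>0$, so $1/f$ decays exponentially at both ends. Taking $w=\chi_n$ in \eqref{eq:forms}, we get
\[
\lim_{n\to\infty}4\,\ii_\ga(f^{-1/2}\chi_n)=k^2c\int_\rr f^{-2}\,ds<0.
\]
By Theorem~\ref{th:criterion}, the surface is not stable under a volume constraint.
\end{proof}

We now find all the solutions of \eqref{eq:pointwise} in $\mm(-1)$. Fix $H\in(-1,1)$ and let $k:=2\sqrt{1-H^2}$. Consider the vector fields on $\uu$ whose components in the coframe $(\om_1,\om_2,\eta,\theta)$ of Section~\ref{subsec:hyp} are
\[
E_\pm:=(-H,\pm k/2,1,2),\qquad E_0:=(0,0,1,0).
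\]
Together with $G=(1,0,0,-2H)$ they form a frame, because $H^2\neq 1$. Note that $\sg(E_\pm)=k^2/2$ and $\mu=-k^2$. So $e^{\pm ks}E_\pm$ and $E_0$ solve \eqref{eq:jacobi}, which means that
\begin{equation}
\label{eq:eigen}
d\gf_s(E_\pm)=e^{\pm ks}E_\pm,\qquad d\gf_s(E_0)=E_0.
\end{equation}

Let $\Delta:=\{(a,b,c)\in\rr^3\,;\,a,b,c\geq 0,\ a+b+c=1\}$. Given a continuous curve $(a,b,c):\rr\to\Delta$, take a solution $\Ga$ in $\uu$ of
\begin{equation}
\label{eq:seed}
\dot\Ga(\eps)=a(\eps)\,E_++b(\eps)\,E_-+c(\eps)\,E_0.
\end{equation}
It is defined on $\rr$, since $\Pi\circ\Ga$ has bounded speed, and it is unique up to isometries of $\mm(-1)$. We define the $C^1$ map
\begin{equation}
\label{eq:surface}
F:\rr^2\to\mm(-1),\qquad F(\eps,s):=\Pi\big(\gf_s(\Ga(\eps))\big).
\end{equation}
Thus $F(\eps,\cdot)$ is the Carnot--Carath\'eodory geodesic of curvature $H$ with initial velocity $\Ga(\eps)$.

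\begin{theorem}
\label{th:class}
Let $H^2<1$.
\begin{itemize}
\item[(i)] For any continuous curve $(a,b,c):\rr\to\Delta$, the map \eqref{eq:surface} is a complete, strongly stable, $C^1$ immersion with empty singular set and constant mean curvature $H$.
\item[(ii)] Let $\Sg$ be a complete connected CMC surface of class $C^1$ in $\mm(-1)$ with empty singular set and mean curvature $H$. If $\Sg$ is stable under a volume constraint, then it is diffeomorphic to a plane or an annulus, and its universal cover is one of the immersions in \emph{(i)}.
\end{itemize}
\end{theorem}

\begin{proof}
Let $f(\eps,s):=a(\eps)\,e^{ks}+b(\eps)\,e^{-ks}+c(\eps)$, which satisfies $f\geq e^{-k|s|}$. The vector $\ptl_sF=\gf_s(\Ga(\eps))$ is horizontal with unit length. By \eqref{eq:eigen} we have
\begin{equation}
\label{eq:feps}
\ptl_\eps F=-H\,(f-c)\,\ptl_sF+\tfrac12\,(\ptl_sf)\,J(\ptl_sF)+f\,T.
\end{equation}
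So $F$ is an immersion without singular points. We orient it so that $Z=\ptl_sF$. Then $\hz$ is $C^1$ and $\sg(Z)=0$, so the surface has mean curvature $H$ by Lemma~\ref{lem:first}.

Consider a unit speed curve $(\eps(r),s(r))$ for the induced metric. From \eqref{eq:feps} we get $f\,|\dot\eps|\leq 1$ and $|\dot s-H(f-c)\,\dot\eps|\leq 1$. Hence $|\dot s|\leq 2$ and $|\dot\eps|\leq e^{k|s|}$. It follows that bounded sets for the induced distance are bounded in $\rr^2$, so $F$ is complete. Equation \eqref{eq:feps} also shows that $\ptl_sf=2uf$. As $c\geq 0$, Proposition~\ref{prop:pointwise} and Theorem~\ref{th:criterion} imply strong stability. This proves (i).

Let $\Sg$ be as in (ii). The flow $\Phi$ is a $C^1$ action of $\rr$ on $\Sg$. Each orbit projects to a unit speed curve in $\mathbb{D}$ with constant geodesic curvature of modulus $2|H|<2$. Such a curve is a geodesic or is equidistant from one, and all of them are congruent. So the distance between the projections of $p$ and $\Phi_s(p)$ depends only on $s$, is positive for $s\neq 0$, and tends to infinity with $|s|$. The action is therefore free and proper. Its orbit space is a connected Hausdorff $1$-manifold, over which $\Sg$ is a principal $\rr$-bundle of class $C^1$. A partition of unity provides a global section. Hence $\Sg$ is a plane or an annulus, and there is a $C^1$ curve $\alpha:\rr\to\Sg$ such that $(\eps,s)\mapsto\Phi_s(\alpha(\eps))$ is a $C^1$ covering map $\rr^2\to\Sg$.

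Let $\Ga:=\hz\circ\alpha$, and write $\dot\Ga=aE_++bE_-+cE_0+dG$ with continuous coefficients. We replace $\alpha(\eps)$ by $\Phi_{r(\eps)}(\alpha(\eps))$, where $r'=-d$. By \eqref{eq:eigen} this reduces us to the case $d=0$. The covering map followed by the immersion of $\Sg$ is given by \eqref{eq:surface}, and $f:=\eta(\ptl_\eps F)=ae^{ks}+be^{-ks}+c$ never vanishes. After reversing $\eps$ if necessary, $f>0$. Proposition~\ref{prop:pointwise} now gives $a,b,c\geq 0$.

The metric induced on $\rr^2$ is complete, so both ends of the line $s=0$ have infinite length. Since $|\dot\alpha|\leq\sqrt2\,(a+b+c)$, the integral of the positive function $a+b+c$ diverges at both ends. Taking a primitive of it as the new parameter, we obtain a continuous curve $(a,b,c):\rr\to\Delta$.
\end{proof}

\begin{remark}
1. The curve in $\Delta$ is determined by the oriented surface and the choice of the point $F(0,0)$. Indeed, the $1$-form dual to $G$ in the frame $\{E_+,E_-,E_0,G\}$ pulls back to $ds$, so the lines on which $s$ is constant are intrinsic. Moving the base point amounts to translating $\eps$, replacing $(a,b,c)$ with $(e^{r}a,e^{-r}b,c)$ for a constant $r$, and normalizing the parameter again.

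2. A direct computation gives $q=k^2\,(4ab-c^2)/f^2$. The explicit criteria in \cite{hr2} require either $q\leq 0$, or that $\escpr{N,T}$ never vanishes, which forces $ab=0$. Both of them imply $c\geq2\sqrt{ab}$, whereas the sharp condition is $c\geq 0$.
\end{remark}

\begin{example}[Helicoids]
For $p>0$, the map $(\eps,s)\mapsto(e^{i\eps}\tanh s,\,p\,\eps)$ parameterizes a properly embedded minimal surface in $\mm(-1)$ with empty singular set. Here
\[
f=\sinh^2s+p=\tfrac14\,e^{2s}+\tfrac14\,e^{-2s}+p-\tfrac12.
\]
By Proposition~\ref{prop:pointwise} this helicoid is stable if and only if $p\geq 1/2$. The condition $q\leq 0$ holds only for $p\geq 1$.
\end{example}

\begin{example}[Rotational annuli]
\label{ex:annuli}
Let $0<H<1$ and $r_0=\tanh d_0\in(0,1)$. Take a curve $\ga$ of curvature $H$ whose projection to $\mathbb{D}$ is tangent to the circle $|z|=r_0$ at $s=0$, and bends there towards the origin. We rotate $\ga$ about the $t$-axis. If $d(s)$ is the distance in $\mathbb{D}$ from the origin to $\pi(\ga(s))$, then the vertical component of the rotation field is $f=\sinh^2d$. Since $d'(0)=0$ and $d''(0)=2\coth(2d_0)-2H$, we get
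\[
f'(0)=0,\qquad f''(0)=2\cosh(2d_0)-2H\sinh(2d_0)>0.
\]
By Lemma~\ref{lem:jacobi} it follows that $f=2a\cosh(ks)+c$ with $a>0$. Thus $f\geq f(0)>0$, and we obtain a properly immersed annulus with empty singular set and mean curvature $H$.

The origin is an interior point of the convex region bounded by $\pi\circ\ga$. So the polar angle is strictly monotone along $\ga$, and by horizontality the same holds for $t$. Hence the annulus is embedded. It is stable if and only if $f''(0)\leq k^2f(0)$. After division by $2\cosh^2d_0$ this becomes $(1-Hr_0)^2\leq(1-H^2)\,r_0^2$, that is,
\[
r_0\geq\frac{1}{H+\sqrt{1-H^2}}.
\]
The right-hand side is less than $1$. So there are complete, embedded, strongly stable annuli for every $H\in(0,1)$. Reversing the orientation gives $H\in(-1,0)$.
\end{example}

\subsection{Area-minimizing surfaces in $\mm(-1)$}
For minimal surfaces, stability has global consequences. Recall that the \emph{perimeter} of a measurable set $E$ in an open set $O$ is
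\[
P(E,O):=\sup\int_E\divv U\,dM,
\]
where $U$ ranges over the $C^1$ horizontal fields with compact support in $O$ and $|U|\leq 1$. If $E$ has $C^1$ boundary, this is the area of $\ptl E\cap O$. A properly embedded surface is \emph{area-minimizing} if it bounds an open set $\Om$ with the following property: $P(\Om,O)\leq P(E,O)$ whenever $O$ is open and relatively compact, and the symmetric difference $E\,\triangle\,\Om$ is contained in a compact subset of $O$.

\begin{theorem}
\label{th:minimal}
Let $\Sg$ be a complete connected minimal surface of class $C^1$ with empty singular set, immersed in $\mm(-1)$. Then $\Sg$ is stable under a volume constraint if and only if it is a properly embedded area-minimizing surface. In that case it is diffeomorphic to a plane.
\end{theorem}

\begin{proof}
A small variation of a proper embedding is again a proper embedding. So an area-minimizing surface satisfies $A(r)\geq A(0)$ for every variation, and it is stable. For the converse, let $F$ be the map given by Theorem~\ref{th:class} with $H=0$. It suffices to prove that $F$ is injective and proper, and that its image is area-minimizing.

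\emph{Step 1. Coordinates on the space of geodesics.} We work in the universal cover $\widetilde\uu=\mathbb{D}\times\rr\times\rr$ of $\uu$, with coordinates $(z,t,\vartheta)$, and we lift $\Ga$ to it. Define
\[
\beta_+:=\vartheta+2\Arg(1+ze^{-i\vartheta}),\qquad
\beta_-:=\vartheta+\pi+2\Arg(1-ze^{-i\vartheta}),\qquad
\beta_0:=2t-\vartheta,
\]
with the arguments taken in $(-\pi/2,\pi/2)$. The points $e^{i\beta_+}$ and $e^{i\beta_-}$ are the forward and backward endpoints of the geodesic of $\mathbb{D}$ through $z$ with direction $\vartheta$. From \eqref{eq:coframe} we compute
\begin{equation}
\label{eq:dbeta}
d\beta_\pm=\frac{1-|z|^2}{|1\pm ze^{-i\vartheta}|^2}\,(\theta\pm2\om_2),\qquad d\beta_0=2\eta-\theta.
\end{equation}
Since $H=0$ and $k=2$, the forms $d\beta_+$, $d\beta_-$ and $d\beta_0$ are positive multiples of those dual to $E_+$, $E_-$ and $E_0$ in the frame $\{E_+,E_-,E_0,G\}$. So $\beta:=(\beta_+,\beta_-,\beta_0)$ is a submersion onto
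\[
\mathcal{D}:=\{\beta\in\rr^3\,;\,0<\beta_--\beta_+<2\pi\}.
\]
Its fibers are the orbits of $G$: the pair $(\beta_+,\beta_-)$ determines the geodesic of $\mathbb{D}$ and the branch of $\vartheta$, and then $\beta_0$ determines the horizontal lift. By \eqref{eq:seed}, the three components of $\beta(\eps):=\beta(\Ga(\eps))$ are non-decreasing, and their sum is strictly increasing. We also note, from \eqref{eq:dbeta}, that
\begin{equation}
\label{eq:mono}
\frac{\ptl\beta_+}{\ptl\vartheta}\geq\frac{1-|z|}{1+|z|},\qquad\frac{\ptl\beta_0}{\ptl\vartheta}=-1.
\end{equation}

\emph{Step 2. $F$ is a proper embedding.} Each curve $F(\eps,\cdot)$ is injective. Suppose that the curves with parameters $\eps_1<\eps_2$ pass through the same point $(z,t)$, with angles $\vartheta_1$ and $\vartheta_2$. By \eqref{eq:mono}, the inequality $\beta_+(\eps_1)\leq\beta_+(\eps_2)$ gives $\vartheta_1\leq\vartheta_2$, while $\beta_0(\eps_1)\leq\beta_0(\eps_2)$ gives $\vartheta_1\geq\vartheta_2$. Then $\beta(\eps_1)=\beta(\eps_2)$, which is impossible. So $F$ is injective.

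Next we show that the curve $\beta:\rr\to\mathcal{D}$ is proper. Otherwise, by monotonicity, one of its ends converges to a point of $\mathcal{D}$ and has finite Euclidean length. We lift that end by a smooth local section of the submersion. The lift has the form $\gf_{s(\eps)}(\Ga(\eps))$, and its projection $F(\eps,s(\eps))$ has finite length. As $|\eps|\to\infty$ along this curve, we contradict the completeness of $F$.

Now suppose that $F(\eps_n,s_n)$ stays in a compact set. Then $\beta_++\beta_0=2t+2\Arg(1+ze^{-i\vartheta})$ is bounded along the sequence. Both summands are non-decreasing in $\eps$, so each one is bounded. Moreover, $\beta_--\beta_+$ is a continuous function of $ze^{-i\vartheta}\in\mathbb{D}$, so it stays in a compact subset of $(0,2\pi)$. Thus $\beta(\eps_n)$ stays in a compact subset of $\mathcal{D}$, and $\eps_n$ is bounded. Since $\pi\circ F(\eps,\cdot)$ is a unit speed geodesic of $\mathbb{D}$, the sequence $s_n$ is bounded too. Hence $F$ is proper.

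It follows that $\Sg$ is a properly embedded plane. By the Jordan--Brouwer theorem it separates $\mm(-1)\cong\rr^3$ into two components. Let $\Om$ be the one with outer normal $N$.

\emph{Step 3. Construction of a calibration.} The functions $\beta_+(\eps)$ and $\beta_0(\eps)$ are non-decreasing. So, along the curve, any increment of $\beta_0-\beta_+$ is bounded in modulus by that of $\beta_0+\beta_+$. Hence there is a $1$-Lipschitz function $\ell:\rr\to\rr$ such that
\[
W:=\beta_+-\beta_0+\ell(\beta_++\beta_0)
\]
vanishes along $\Ga$. The function $W$ is locally Lipschitz on $\widetilde\uu$ and constant on the orbits of $G$.

Fix $(z,t)$ and increase $\vartheta$ by $\delta>0$. Then $\beta_0$ decreases by $\delta$, and $\beta_+$ increases by some $\delta'>0$. By \eqref{eq:mono}, the function $W$ increases by at least
\[
\delta'+\delta-|\delta'-\delta|=2\min\{\delta,\delta'\}\geq2\,\frac{1-|z|}{1+|z|}\,\delta.
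\]
Therefore the equation $W=0$ has a unique solution $\vartheta(z,t)$, and this function is locally Lipschitz. It defines a locally Lipschitz unit horizontal field $X$ on $\mm(-1)$, which agrees with $Z$ on $\Sg$. Let $\widehat{X}:\mm(-1)\to\uu$ be the corresponding section. The set $\{W=0\}$ is a union of orbits of $G$, so $d\widehat{X}(X)=G$ wherever $\widehat{X}$ is differentiable.

Put $\nu:=-JX$. Then $\nu=\nuh$ on $\Sg$, and $\iota_\nu\,dM=\widehat{X}^*(\om_1\wedge\eta)$. Pull-back by a locally Lipschitz map commutes with $d$ in the sense of distributions. Thus \eqref{eq:structure} gives
\[
(\divv\nu)\,dM=\widehat{X}^*(\theta\wedge\om_2\wedge\eta)=0\quad\text{almost everywhere},
\]
because $\theta$, $\om_2$ and $\eta$ vanish on $G$ when $H=0$.

\emph{Step 4. $\Sg$ is area-minimizing.} Let $E$ and $O$ be as in the definition. Take $\zeta\in C_0^\infty(O)$ with $0\leq\zeta\leq 1$ and $\zeta=1$ near the closure of $E\,\triangle\,\Om$. Then $\divv(\zeta\nu)=0$ almost everywhere on $E\,\triangle\,\Om$. By the divergence theorem,
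\[
\int_\Sg\zeta\,dA=\int_\Om\divv(\zeta\nu)\,dM=\int_E\divv(\zeta\nu)\,dM\leq P(E,O).
\]
For the last inequality we mollify the components of the Lipschitz field $\zeta\nu$ in a smooth orthonormal frame of $\h$. Letting $\zeta$ increase to $1$ on $O$, we conclude that $P(\Om,O)\leq P(E,O)$.
\end{proof}

\begin{remark}
1. The proof yields a description of the stable minimal surfaces that involves no differential equation. Each of them is the union of the horizontal geodesics represented by a proper $C^1$ curve $\beta:\rr\to\mathcal{D}$ with non-decreasing components and nowhere vanishing velocity. Conversely, any such curve lifts to a solution of \eqref{eq:seed} with $a,b,c\geq 0$ and $a+b+c>0$. The associated immersion $F$ is proper by the argument in Step~2. So it is complete, and it is stable by Proposition~\ref{prop:pointwise}.

2. Example~\ref{ex:annuli} shows that the topological conclusion of Theorem~\ref{th:minimal} fails for every $H$ with $0<H^2<1$. We do not determine here which of the stable surfaces with $H\neq 0$ are embedded, nor which of them minimize $A+2HV$.
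\end{remark}

\begin{thebibliography}{99}

\bibitem{bmp}
W.~Ballmann, H.~Matthiesen, and P.~Polymerakis, \emph{On the bottom of spectra under coverings}, Math. Z. \textbf{288} (2018), 1029--1036.

\bibitem{bdce}
J.~L. Barbosa, M.~P. do~Carmo, and J.~Eschenburg, \emph{Stability of hypersurfaces of constant mean curvature in Riemannian manifolds}, Math. Z. \textbf{197} (1988), 123--138.

\bibitem{bscv}
V.~Barone~Adesi, F.~Serra~Cassano, and D.~Vittone, \emph{The Bernstein problem for intrinsic graphs in Heisenberg groups and calibrations}, Calc. Var. Partial Differential Equations \textbf{30} (2007), 17--49.

\bibitem{bgg}
R.~Bryant, P.~Griffiths, and D.~Grossman, \emph{Exterior differential systems and Euler--Lagrange partial differential equations}, University of Chicago Press, Chicago, 2003.

\bibitem{chmy}
J.-H. Cheng, J.-F. Hwang, A.~Malchiodi, and P.~Yang, \emph{Minimal surfaces in pseudohermitian geometry}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{4} (2005), 129--177.

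\bibitem{chmy2}
\bysame, \emph{A Codazzi-like equation and the singular set for $C^1$ smooth surfaces in the Heisenberg group}, J. Reine Angew. Math. \textbf{671} (2012), 131--198.

\bibitem{chy}
J.-H. Cheng, J.-F. Hwang, and P.~Yang, \emph{Regularity of $C^1$ smooth surfaces with prescribed $p$-mean curvature in the Heisenberg group}, Math. Ann. \textbf{344} (2009), 1--35.

\bibitem{silveira}
A.~M. Da~Silveira, \emph{Stability of complete noncompact surfaces with constant mean curvature}, Math. Ann. \textbf{277} (1987), 629--638.

\bibitem{dgnp}
D.~Danielli, N.~Garofalo, D.~M. Nhieu, and S.~D. Pauls, \emph{The Bernstein problem for embedded surfaces in the Heisenberg group $\mathbb{H}^1$}, Indiana Univ. Math. J. \textbf{59} (2010), 563--594.

\bibitem{fcs}
D.~Fischer-Colbrie and R.~Schoen, \emph{The structure of complete stable minimal surfaces in $3$-manifolds of nonnegative scalar curvature}, Comm. Pure Appl. Math. \textbf{33} (1980), 199--211.

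\bibitem{galli}
M.~Galli, \emph{First and second variation formulae for the sub-Riemannian area in three-dimensional pseudo-Hermitian manifolds}, Calc. Var. Partial Differential Equations \textbf{47} (2013), 117--157, arXiv:1109.6213.

\bibitem{gr1}
M.~Galli and M.~Ritor\'e, \emph{Area-stationary and stable surfaces of class $C^1$ in the sub-Riemannian Heisenberg group $\mathbb{H}^1$}, Adv. Math. \textbf{285} (2015), 737--765, arXiv:1410.3619.

\bibitem{gr2}
\bysame, \emph{Regularity of $C^1$ surfaces with prescribed mean curvature in three-dimensional contact sub-Riemannian manifolds}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 2503--2516, arXiv:1501.07246.

\bibitem{gior}
G.~Giovannardi and M.~Ritor\'e, \emph{The Bernstein problem for $(X,Y)$-Lipschitz surfaces in three-dimensional sub-Finsler Heisenberg groups}, arXiv:2105.02179.

\bibitem{hp}
R.~K. Hladky and S.~D. Pauls, \emph{Constant mean curvature surfaces in sub-Riemannian geometry}, J. Differential Geom. \textbf{79} (2008), 111--139.

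\bibitem{hrr}
A.~Hurtado, M.~Ritor\'e, and C.~Rosales, \emph{The classification of complete stable area-stationary surfaces in the Heisenberg group $\mathbb{H}^1$}, Adv. Math. \textbf{224} (2010), 561--600.

\bibitem{hr1}
A.~Hurtado and C.~Rosales, \emph{Existence, characterization and stability of Pansu spheres in sub-Riemannian $3$-space forms}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 3183--3227.

\bibitem{hr2}
\bysame, \emph{Strongly stable surfaces in sub-Riemannian $3$-space forms}, Nonlinear Anal. \textbf{155} (2017), 115--139, arXiv:1610.04408.

\bibitem{hr3}
\bysame, \emph{An instability criterion for volume-preserving area-stationary surfaces with singular curves in sub-Riemannian $3$-space forms}, Calc. Var. Partial Differential Equations \textbf{59} (2020), arXiv:2002.12057.

\bibitem{nsc}
S.~Nicolussi and F.~Serra~Cassano, \emph{The Bernstein problem for Lipschitz intrinsic graphs in the Heisenberg group}, Calc. Var. Partial Differential Equations \textbf{58} (2019), arXiv:1809.04586.

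\bibitem{nsv}
S.~Nicolussi~Golo, F.~Serra~Cassano, and M.~Vedovato, \emph{The Bernstein problem for Sobolev intrinsic graphs in the Heisenberg group}, arXiv:2508.13717.

\bibitem{rr}
M.~Ritor\'e and C.~Rosales, \emph{Area-stationary surfaces in the Heisenberg group $\mathbb{H}^1$}, Adv. Math. \textbf{219} (2008), 633--671.

\bibitem{rosales}
C.~Rosales, \emph{Complete stable CMC surfaces with empty singular set in Sasakian sub-Riemannian $3$-manifolds}, Calc. Var. Partial Differential Equations \textbf{43} (2012), 311--345, arXiv:1007.2597.

\bibitem{webster}
S.~M. Webster, \emph{Pseudo-Hermitian structures on a real hypersurface}, J. Differential Geom. \textbf{13} (1978), 25--41.

\bibitem{young}
R.~Young, \emph{Area-minimizing ruled graphs and the Bernstein problem in the Heisenberg group}, Calc. Var. Partial Differential Equations \textbf{61} (2022).

\end{thebibliography}

\end{document}
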